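\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\br}{br}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
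\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ideal structure and the halting problem]{Ideal structure of $C^*$-algebras of finite higher-rank graphs and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the $C^*$-algebra of a finite $2$-graph is
simple, even if the graph has one vertex. The isomorphism problem for these algebras is
also undecidable, unlike that for Cuntz--Krieger algebras. The hull-kernel topology is a
separate source of undecidability: every reversible Turing machine is a $2$-graph with two
vertices whose primitive ideals form two circles, glued according to the periods of the
machine. In the positive direction, we describe the ideal lattice for every finite
$k$-graph by a finite partially ordered set and finitely many closed subgroups of $\T^k$.
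For each $k\ge2$, finding these data is Turing equivalent to the halting problem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
Much of the appeal of graph $C^*$-algebras is that questions about the algebra can be
answered by inspecting the graph. For a finite directed graph, the work of Cuntz
\cite{Cuntz}, an Huef and Raeburn \cite{aHR}, and Hong and Szyma\'nski \cite{HS} produces
the ideal lattice in finitely many steps. That calculation is the starting point for the
classification of unital graph algebras by Eilers, Restorff, Ruiz and S\o rensen
\cite{ERRS}, from which Boyle and Steinberg \cite{BS} deduced that their isomorphism
problem is decidable.

Since Kumjian and Pask introduced higher-rank graphs \cite{KP}, there has been a sustained
effort to obtain a similar calculus for them. Simplicity is equivalent to cofinality and
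aperiodicity \cite{RS}, and aperiodicity can be phrased in terms of finite paths
\cite{RS,LS}. For $2$-graphs with one vertex, Davidson and Yang \cite{DY} found a finite
test for any prescribed period, as well as small graphs with unexpectedly large periods.
The primitive ideals were catalogued by Carlsen, Kang, Shotwell and Sims \cite{CKSS}, and
for general commuting local homeomorphisms by Sims and Williams \cite{SW}. Brix, Carlsen
and Sims \cite{BCS} then set out to calculate the hull-kernel topology systematically. They
described it whenever there are enough harmonious families of bisections, which includes
all row-finite $2$-graphs with no sources. Christensen and Neshveyev removed that
hypothesis, and went on to treat many groupoids with nonabelian isotropy
\cite{CN1,CN2,CN3}.

Each of these descriptions quantifies over infinitely many degrees or infinitely many
paths, even when the graph is finite. They therefore leave open whether the ideal lattice
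can actually be calculated from a finite list of edges and commuting squares.

\subsection*{Our results}
We show that it cannot, and we determine exactly how hard the problem is. The obstruction
is already present in the most basic question about the smallest graphs. A $2$-graph
$\Lambda_\theta$ with one vertex and $n$ edges of each colour is the same thing as a
permutation $\theta$ of $\{1,\dots,n\}^2$. Our main result (Theorem~\ref{thm:main}) is the
following.

\begin{theorem*}
No algorithm decides, given $\theta$, whether $C^*(\Lambda_\theta)$ is simple. Nor does any
algorithm decide whether $\Lambda_\theta$ is aperiodic, or whether $C^*(\Lambda_\theta)$ has
finitely many ideals, has real rank zero, or is isomorphic to $\Oo_n\otimes\Oo_n$.
\end{theorem*}

So there is no finite test for the aperiodicity hypothesis of the Cuntz--Krieger uniqueness
theorem, and the theorem of Boyle and Steinberg fails in every rank greater than one.

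One might hope that periodicity is the only difficulty, so that the topology of the
primitive-ideal space can be found once its points are known. This is not so
(Theorem~\ref{thm:machine} and Corollary~\ref{cor:machine}). The \emph{dumbbell graph},
which is the running example of \cite{BCS}, consists of two loops joined by an edge.

\begin{theorem*}
Every reversible Turing machine $R$ determines a $2$-graph $\Lambda_R$ with two vertices.
The set $\Prim C^*(\Lambda_R)$ is a union of two circles, with a parametrisation that does
not depend on $R$. No algorithm decides whether $C^*(\Lambda_R)$ has the same ideal lattice
as the $C^*$-algebra of the dumbbell graph.
\end{theorem*}

Although the answer cannot be computed, it always has a finite form. We associate to a
finite $k$-graph a partially ordered set $\Cc$ of strongly connected components. To each
pair $C\le D$ in $\Cc$ we associate a \emph{transfer set} $\Delta(C,D)\subseteq\T^k$, which
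records the periods of the infinite paths that begin in $C$ and end up in $D$. Combining
Lemma~\ref{lem:transfer}, Corollary~\ref{cor:lattice}, Theorem~\ref{thm:oracle} and
Corollary~\ref{cor:degree} gives the following.

\begin{theorem*}
Let $\Lambda$ be a finite $k$-graph with no sources. Each $\Delta(C,D)$ is a finite union of
closed subgroups of $\T^k$. The ideal lattice of $C^*(\Lambda)$ is isomorphic to the lattice
of families $(U_C)_{C\in\Cc}$ of open subsets of $\T^k$ satisfying
\[
\Delta(C,D)\,U_C\subseteq U_D\qquad\text{whenever } C\le D.
\]
For each $k\ge2$, the problem of computing the transfer sets from $\Lambda$ is Turing
equivalent to the halting problem.
\end{theorem*}

We also show that every system of finite sets satisfying the evident compatibility
conditions arises from transfer sets (Proposition~\ref{prp:realise}). In particular, a
transfer set need not be a group.

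Two results from the literature do essential work. The analytic input is the description
of closures due to Christensen and Neshveyev, and undecidability enters through the
theorems of Kari and Ollinger \cite{KO} on periodicity in reversible computation. The
closest precedent that we know for our use of the latter is due to Belk and Bleak
\cite{BB}, who realised reversible Turing machines in the Brin--Thompson group $2V$ and
deduced that its torsion problem is unsolvable. Describing automorphisms of shifts by
commuting squares goes back to Nasu's textile systems \cite{Nasu}; see \cite{PRW} for
connections between $2$-graphs and two-dimensional shifts. In Section~\ref{sec:onevertex}
we use the block representation of reversible cellular automata due to Kari \cite{Kari},
which we prove by the method of Arrighi, Nesme and Werner \cite{ANW}.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and states the results that we quote. We
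describe the ideal lattice of a finite graph in Section~\ref{sec:finite}, and compute it
from the halting problem in Section~\ref{sec:oracle}. Turing machines are turned into
$2$-graphs in Section~\ref{sec:machines}, and graphs with one vertex are treated in
Section~\ref{sec:onevertex}. Section~\ref{sec:examples} contains examples.

\section{Background material}\label{sec:background}

We write $\N=\{0,1,2,\dots\}$ and $\one=(1,\dots,1)\in\N^k$. Every $h\in\Z^k$ decomposes as
$h=h^+-h^-$, where $h^+=h\vee0$ and $h^-=(-h)\vee0$. For $z\in\T^k$ we put
$z^h=\prod_i z_i^{h_i}$, and we let $h^\perp=\{z\in\T^k:z^h=1\}$. Ideals are closed and
two-sided.

\subsection{Higher-rank graphs}\label{sec:graphs}
Our reference is \cite{KP}. A \emph{$k$-graph} is a countable category $\Lambda$ with a
functor $d\colon\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique
factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^n$ for
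$d^{-1}(n)$, and $\lambda(m,n)$ for the segment of $\lambda$ between degrees $m$ and $n$.
Paths are read from range to source, so $v\Lambda w$ is the set of paths with range $v$ and
source $w$. An \emph{edge of colour $i$} is a path whose degree is the $i$th generator of
$\N^k$.

\emph{All $k$-graphs in this paper are finite and have no sources}: each $\Lambda^n$ is
finite, and each $v\Lambda^n$ is nonempty. Such a graph is presented to an algorithm by
listing its vertices, its edges, and the identities $ef=f'e'$ between two-coloured paths of
length two.

An infinite path $x$ has segments $x(m,n)$, vertices $x(n)$ and range $r(x)=x(0)$. It is
determined by the segments $x(j\one,(j+1)\one)$, $j\in\N$, which can be any composable
sequence in $\Lambda^{\one}$. The space $\Lambda^\infty$ of infinite paths is compact, and
the cylinders $Z(\lambda)=\{\lambda y:r(y)=s(\lambda)\}$ form a basis. The shifts
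$\sigma^p$, $p\in\N^k$, are commuting local homeomorphisms of $\Lambda^\infty$. Their
Deaconu--Renault groupoid
\[
G_\Lambda=\{(x,p-q,y):\sigma^px=\sigma^qy\}
\]
is amenable, and $C^*(\Lambda)\cong C^*(G_\Lambda)$. We write $[x]$ for the orbit of $x$, and
$c\colon G_\Lambda\to\Z^k$ for the map $(x,h,y)\mapsto h$.

When $k=2$ we call the colours blue and red. A $2$-graph can be specified by giving blue
and red edges on a common vertex set, together with any bijection from the blue--red paths
to the red--blue paths that preserves range and source \cite[Section~6]{KP}. An infinite
path $x$ is then the same thing as a composable sequence $e_0f_0e_1f_1\cdots$ with the $e_j$
blue and the $f_j$ red. We call this sequence the \emph{staircase} of $x$. The staircase of
$\sigma^{(1,1)}x$ is obtained by deleting $e_0f_0$. If $e_jf_j=f_j'e_j'$ with $f_j'$ red and
$e_j'$ blue, then
\begin{equation}\label{eq:staircase}
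\sigma^{(0,1)}x\quad\text{has staircase}\quad e_0'f_1'e_1'f_2'\cdots.
\end{equation}

\subsection{Primitive ideals}
For $x\in\Lambda^\infty$ and $z\in\T^k$, let $\pi(x,z)$ be the kernel of the irreducible
representation $\pi_{x,z}$ of $C^*(G_\Lambda)$ on $\ell^2([x])$ given by
\[
\pi_{x,z}(f)e_y=\sum_{s(\gamma)=y}z^{c(\gamma)}f(\gamma)e_{r(\gamma)}.
\]
Up to unitary equivalence, this is the representation induced from the character
$\gamma\mapsto z^{c(\gamma)}$ of the isotropy group at $x$.

\begin{theorem}[{\cite[Theorem~3.2]{SW}}]\label{thm:SW}
The map $\pi\colon\Lambda^\infty\times\T^k\to\Prim C^*(\Lambda)$ is surjective, and
$\pi(x,z)=\pi(y,z)$ whenever $\overline{[x]}=\overline{[y]}$.
\end{theorem}

Suppose that $y_n\to x$ in $\Lambda^\infty$, and let $H$ be a subset of
$\{p-q:\sigma^px=\sigma^qx\}$. We say that $(y_n)$ has \emph{limit periods} $H$ if, for all
$p,q$ with $\sigma^px=\sigma^qx$, the equation $\sigma^py_n=\sigma^qy_n$ holds for all large
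$n$ when $p-q\in H$, and fails for all large $n$ when $p-q\notin H$. This says that the
isotropy groups at the $y_n$ converge to $\{(x,h,x):h\in H\}$ in the Fell topology.

The shifts are locally injective. So for two such pairs $(p,q)$ with the same difference,
the corresponding equations are equivalent for large $n$. A diagonal argument now shows
that every convergent sequence has a subsequence that has limit periods.

The next statement is the specialisation to $G_\Lambda$ of \cite[Theorem~B]{CN2}, with
convergence of subgroup--representation pairs written out as in \cite[Section~1.3]{CN2}.
The case of abelian isotropy, which is all we need, was first proved in \cite{CN1}.

\begin{theorem}[Christensen--Neshveyev]\label{thm:CN}
Let $\Omega\subseteq\Lambda^\infty\times\T^k$, and suppose that $[y]\times\{w\}\subseteq\Omega$
whenever $(y,w)\in\Omega$. Then $\pi(x,z)$ lies in the closure of $\pi(\Omega)$ if and only
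if there is a sequence $(y_n,w_n)$ in $\Omega$ such that $y_n\to x$ with limit periods $H$,
say, and $w_n^h\to z^h$ for every $h\in H$.
\end{theorem}

\subsection{Reversible computation}
A \emph{reversible Turing machine} consists of a finite set of states $Q=Q_+\sqcup Q_-$, a
finite alphabet $\Sigma$ with at least two letters, and a permutation $\tau$ of
$Q\times\Sigma$. A configuration consists of a state, a tape in $\Sigma^\Z$ and a head
position in $\Z$. If the machine is in state $q$, reads $a$, and $\tau(q,a)=(q',a')$, then
it writes $a'$ and enters state $q'$. It then moves right if $q'\in Q_+$ and left if
$q'\in Q_-$. This defines a bijection $R$ of the set of all configurations, and we use the
same letter for the machine.

A \emph{reversible cellular automaton} is a shift-commuting homeomorphism $\varphi$ of
$B^\Z$, where $B$ is a finite set with at least two elements. It is presented by a local
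rule. A local rule for $\varphi^{-1}$ can then be found by exhaustive search.

\begin{theorem}[Kari--Ollinger \cite{KO}]\label{thm:KO}
There are algorithms that convert a Turing machine $M$ into a reversible Turing machine $R$
and a reversible cellular automaton $\varphi$ such that the following are equivalent: $M$
halts on the empty tape; $R$ has finite order; $\varphi$ has finite order.
\end{theorem}

\begin{remark}
The complete reversible machines of \cite{KO} may also have states $q$ that are entered
without moving the head. To remove such a state, put $q$ in $Q_-$ and add a new state $q^*$
to $Q_+$. Redirect to $q^*$ all instructions that entered $q$, and set
$\tau(q^*,a)=(q,a)$. Every orbit of the new machine meets the old configurations, and the
old machine is the first-return map, with return time at most two. So finiteness of the
order is unaffected.

It also does not matter whether one regards the head or the tape as moving. If a power of
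$R$ fixes every configuration up to a translation, then the translation is trivial, as one
sees by making the tape aperiodic far from the head.
\end{remark}

\section{The lattice of ideals of a finite graph}\label{sec:finite}

Fix a finite $k$-graph $\Lambda$. For vertices $v,w$, write $v\le w$ if
$v\Lambda w\ne\varnothing$. An equivalence class for this preorder is a \emph{component} if
it contains a cycle of degree at least $\one$, or equivalently, if it contains both ends of
some edge of each colour. The components form a finite partially ordered set $\Cc$.

\begin{lemma}\label{lem:orbits}
For each $x\in\Lambda^\infty$ there is a unique component $C(x)$ that contains $x(n)$ for all
sufficiently large $n\in\N^k$. Every component arises in this way, and
$\overline{[x]}=\{y:C(y)\le C(x)\}$.
\end{lemma}

\begin{proof}
The vertices $x(j\one)$ increase with $j$, so they eventually lie in one class. One of them
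recurs, so this class is a component. Any sufficiently large $n$ lies between two large
multiples of $\one$, so $x(n)$ belongs to the same class. If $\mu$ is a cycle in $C$ of
degree at least $\one$, then $C(\mu\mu\mu\cdots)=C$.

A cylinder $Z(\lambda)$ meets $[x]$ if and only if $s(\lambda)\le x(m)$ for some $m$.
Applying this to the initial segments of $y$ gives the last assertion.
\end{proof}

\begin{notation}
For $C\in\Cc$ and $z\in\T^k$, let $P(C,z)=\pi(x,z)$, where $x$ is any path with $C(x)=C$. By
Theorem~\ref{thm:SW} and Lemma~\ref{lem:orbits}, this is a well-defined surjection
$P\colon\Cc\times\T^k\to\Prim C^*(\Lambda)$.
\end{notation}

We call $x\in\Lambda^\infty$ \emph{$h$-periodic}, and $h$ a \emph{period} of $x$, if
$\sigma^{h^+}x=\sigma^{h^-}x$. The $h$-periodic paths form a closed set that every shift maps
into itself. Since $p=p\wedge q+(p-q)^+$ and $q=p\wedge q+(p-q)^-$, we have
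\begin{equation}\label{eq:eventually}
\sigma^px=\sigma^qx\ \text{ and }\ m\ge p\wedge q
\quad\Longrightarrow\quad \sigma^mx\text{ is $(p-q)$-periodic.}
\end{equation}

\begin{definition}
Let $C\le D$ be components. A \emph{route} from $C$ to $D$ is an infinite path $x$ with
$r(x)\in C$ and $C(x)=D$. We write $X(C,D)$ for the set of these routes; it is nonempty. A
finite set $F\subseteq\Z^k$ is \emph{unavoidable} for $(C,D)$ if every $x\in X(C,D)$ has a
period in $F$. The \emph{transfer set} of $(C,D)$ is
\begin{equation}\label{eq:transfer}
\Delta(C,D)=\bigcap_{F\text{ unavoidable}}\ \bigcup_{h\in F}h^\perp\ \subseteq\ \T^k.
\end{equation}
\end{definition}

The set $X(C,C)$ consists of the infinite paths all of whose vertices lie in $C$. Let
$\Per(C)$ be the set of periods common to all of them. Every vertex of $C$ lies on cycles
of arbitrarily large degree, so each shift maps $X(C,C)$ onto itself. Hence $p-q\in\Per(C)$
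if and only if $\sigma^p=\sigma^q$ on $X(C,C)$. It follows that $\Per(C)$ is a subgroup of
$\Z^k$. It is the periodicity group studied in \cite{CKSS,aHLRS}.

\begin{lemma}\label{lem:transfer}
Let $C\le D$ be components.
\begin{enumerate}
\item Finitely many unavoidable sets suffice in \eqref{eq:transfer}. Consequently
$\Delta(C,D)$ is a finite union of closed subgroups of $\T^k$.
\item We have $\Delta(C,C)=\Per(C)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\bigcup_{h\in F}h^\perp$ is the zero set in $\T^k$ of the Laurent polynomial
$\prod_{h\in F}(z^h-1)$. The ring of Laurent polynomials is Noetherian, so the ideal
generated by these polynomials is generated by finitely many of them. A finite intersection
of finite unions of closed subgroups is again a finite union of closed subgroups.

(2) If $h\in\Per(C)$, then $\{h\}$ is unavoidable. So it suffices to show that a finite set
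$F$ that misses $\Per(C)$ is not unavoidable. For each $h\in F$, some path in $X(C,C)$ is
not $h$-periodic. This is an open condition, so that path has an initial segment
$\lambda_h$ such that no element of $Z(\lambda_h)$ is $h$-periodic. Join the $\lambda_h$ by
paths in $C$, and extend the result to some $x\in X(C,C)$. For each $h\in F$, some shift of
$x$ lies in $Z(\lambda_h)$. So $x$ has no period in $F$.
\end{proof}

The transfer sets determine the hull-kernel topology.

\begin{theorem}\label{thm:closure}
Let $\Omega\subseteq\Cc\times\T^k$, and put $\Omega_D=\{w:(D,w)\in\Omega\}$ for $D\in\Cc$. Then
$P(C,z)$ lies in the closure of $P(\Omega)$ if and only if
\[
z\in\Delta(C,D)\,\overline{\Omega_D}\qquad\text{for some } D\ge C.
\]
\end{theorem}

\begin{proof}
Fix $x\in X(C,C)$. The set $\Omega'=\{(y,w):w\in\Omega_{C(y)}\}$ satisfies the hypothesis of
Theorem~\ref{thm:CN}, and $\pi(\Omega')=P(\Omega)$.

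Suppose that $P(C,z)=\pi(x,z)$ lies in the closure. Let $(y_n,w_n)\in\Omega'$ and $H$ be as
in Theorem~\ref{thm:CN}. After passing to a subsequence, we may assume that $r(y_n)=r(x)$
for all $n$, that $C(y_n)$ is a fixed component $D$, and that $(w_n)$ converges to some
$w\in\overline{\Omega_D}$. Then $C\le D$, each $y_n$ lies in $X(C,D)$, and $z^h=w^h$ for
$h\in H$. Let $F$ be unavoidable for $(C,D)$. Some $h\in F$ is a period of infinitely many
$y_n$. Then $x$ is $h$-periodic as well, and the definition of limit periods, applied to
the pair $(h^+,h^-)$, forces $h\in H$. Thus $z\overline w\in h^\perp$. As $F$ was arbitrary,
$z\overline w\in\Delta(C,D)$.

Conversely, suppose that $z\overline w\in\Delta(C,D)$, where $w$ is the limit of a sequence
$(w_n)$ in $\Omega_D$. Put
\[
F_n=\{h\in\Z^k\cap[-n,n]^k:z^h\ne w^h\}.
\]
By \eqref{eq:transfer}, $F_n$ is not unavoidable. So there is $y_n'\in X(C,D)$ with no period
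in $F_n$. Both $x(n\one)$ and $r(y_n')$ lie in $C$, so we can choose
$\mu_n\in x(n\one)\Lambda r(y_n')$. Let
\[
y_n=x(0,n\one)\,\mu_n\,y_n'.
\]
Then $(y_n,w_n)\in\Omega'$ and $y_n\to x$. Pass to a subsequence that has limit periods $H$,
keeping the original indices, and let $h\in H$. There are $p,q$ with $p-q=h$ and
$\sigma^py_n=\sigma^qy_n$ for all large $n$. Since $y_n'=\sigma^{n\one+d(\mu_n)}y_n$, it
follows from \eqref{eq:eventually} that $y_n'$ is $h$-periodic for all large $n$. Hence
$h\notin F_n$ for large $n$, which means that $z^h=w^h=\lim w_n^h$. Theorem~\ref{thm:CN} now
shows that $P(C,z)$ lies in the closure of $P(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $\Lambda$ be a finite $k$-graph.
\begin{enumerate}
\item We have $P(D,w)\subseteq P(C,z)$ if and only if $C\le D$ and
$z\overline w\in\Delta(C,D)$. In particular,
$\Delta(C,D)\Delta(D,E)\subseteq\Delta(C,E)$ whenever $C\le D\le E$.
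\item The set $\Prim C^*(\Lambda)$ is the disjoint union of the sets $\T^k/\Per(C)^\perp$ over
$C\in\Cc$.
\item The map $I\mapsto\big(\{z:I\not\subseteq P(C,z)\}\big)_{C\in\Cc}$ is a lattice
isomorphism from the ideals of $C^*(\Lambda)$ onto the families $(U_C)_{C\in\Cc}$ of open
subsets of $\T^k$ such that $\Delta(C,D)U_C\subseteq U_D$ for all $C\le D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is Theorem~\ref{thm:closure} for a singleton $\Omega$, together with
transitivity of inclusion. Statement (2) follows from (1) and Lemma~\ref{lem:transfer}(2).

Each transfer set is compact and contains $1$. So Theorem~\ref{thm:closure} shows that
$\Omega$ is the preimage under $P$ of a closed set if and only if every $\Omega_C$ is closed
and $\Delta(C,D)\Omega_D\subseteq\Omega_C$ for all $C\le D$. Transfer sets are closed under
inversion, so this is equivalent to the condition in (3) on the complements $U_C$ of the
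$\Omega_C$. Statement (3) follows because ideals correspond to open subsets of the
primitive-ideal space.
\end{proof}

\section{Computing with an oracle}\label{sec:oracle}

The definition of an unavoidable set refers to all routes, but it can be checked in
finitely many steps. The reason is that an infinite path is determined by a one-dimensional
word, however large $k$ is.

\begin{lemma}\label{lem:decidable}
There is an algorithm that decides, given $\Lambda$, components $C\le D$ and a finite set
$F\subseteq\Z^k$, whether $F$ is unavoidable for $(C,D)$.
\end{lemma}

\begin{proof}
Choose an integer $N\ge2$ with $N>|h_i|$ for all $h\in F$ and all $i$. For
$\alpha\in\Lambda^{N\one}$, let
\[
\br(\alpha)=\{h\in F:\alpha(h^+,h^++\one)\ne\alpha(h^-,h^-+\one)\}.
\]
Two infinite paths agree if and only if their segments from $j\one$ to $(j+1)\one$ agree
for all $j$. Hence $h\in F$ fails to be a period of $x$ if and only if
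$h\in\br\big(x(j\one,(j+N)\one)\big)$ for some $j\in\N$.

Form a finite directed graph whose nodes are the pairs $(\alpha,F')$ with
$\alpha\in\Lambda^{N\one}$ and $F'\subseteq F$. Draw an arrow from $(\alpha,F')$ to
$(\beta,F'\cup\br(\beta))$ whenever $\alpha(\one,N\one)=\beta(0,(N-1)\one)$. We claim that
some route from $C$ to $D$ has no period in $F$ if and only if there is a walk from a node
$(\alpha,\br(\alpha))$ with $r(\alpha)\in C$ to a node $(\beta,F)$ with $s(\beta)\in D$.

Given such a route, its segments $x(j\one,(j+N)\one)$ for $j$ up to a sufficiently large
value give such a walk. Given such a walk, the overlapping segments fit together to form a
finite path with range in $C$ and source in $D$. Extending it by an element of $X(D,D)$
gives a route with no period in $F$. This proves the claim, and reachability in a finite
graph is decidable.
\end{proof}

\begin{theorem}\label{thm:oracle}
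There is an algorithm with an oracle for the halting problem that takes a finite $k$-graph
$\Lambda$ and returns the partially ordered set $\Cc$ and, for all $C\le D$, generators for
finitely many subgroups of $\Z^k$ whose annihilators have union $\Delta(C,D)$.
\end{theorem}

\begin{proof}
The set $\Cc$ and its order are found by inspecting the edges. Fix $C\le D$. We keep a
finite list of unavoidable sets, initially empty. Let $\Delta'$ be the intersection of the
sets $\bigcup_{h\in F}h^\perp$ over the $F$ in the list, so that initially $\Delta'=\T^k$.

Consider the program that searches through all finite $F\subseteq\Z^k$ for one that is
unavoidable and satisfies $\Delta'\not\subseteq\bigcup_{h\in F}h^\perp$. The first condition
is decidable by Lemma~\ref{lem:decidable}. The second is an elementary statement about real
polynomial equations, so it is decidable by Tarski's theorem \cite{Tarski}. Ask the oracle
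whether this program halts. If it does not, then $\Delta'=\Delta(C,D)$. If it does, run it,
add the resulting $F$ to the list, and repeat.

Each repetition strictly decreases $\Delta'$, which is the zero set of an ideal of Laurent
polynomials. The ring is Noetherian, so the process stops. If the final list is
$F_1,\dots,F_m$, return the subgroups generated by $h^{(1)},\dots,h^{(m)}$ for all choices
of $h^{(i)}\in F_i$.
\end{proof}

\begin{remark}
Without the oracle, the same procedure still produces a decreasing sequence of sets
$\Delta'\supseteq\Delta(C,D)$ whose last term is correct. Every family $(U_C)$ that is
admissible for the current sets $\Delta'$ describes an ideal. So one can compute an
increasing chain of sublattices that reaches the whole ideal lattice after finitely many
steps. What is impossible, as we show next, is to recognise that the last step has been
taken.
\end{remark}

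\section{Turing machines as \texorpdfstring{$2$}{2}-graphs}\label{sec:machines}

Let $R$ be a reversible Turing machine with data $Q_\pm$, $\Sigma$ and $\tau$. We write a
configuration as a word $\xi\in(\Sigma\sqcup Q)^\Z$ that contains exactly one state. The
state is inserted into the tape immediately to the left of the scanned cell if it belongs
to $Q_+$, and immediately to its right if it belongs to $Q_-$. The cells to the left of the
state keep their indices.

Define a bijection between sets of two-letter words,
\[
\rho\colon\ \Sigma\Sigma\sqcup Q_+\Sigma\sqcup\Sigma Q_-\ \longrightarrow\
\Sigma\Sigma\sqcup\Sigma Q_+\sqcup Q_-\Sigma,
\]
as follows. It is the identity on $\Sigma\Sigma$. If $\tau(q,a)=(q',a')$, then $\rho$ sends
the word in its domain with letters $q$ and $a$ to the word in its codomain with letters
$q'$ and $a'$. One step of the machine applies $\rho$ to the block formed by the state and
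the scanned cell.

\begin{definition}
The $2$-graph $\Lambda_R$ has two vertices $u$ and $v$. At each vertex there are blue loops
labelled by $\Sigma$ and red loops labelled by $\Sigma$. The edges with range $u$ and source
$v$ are blue edges labelled by $Q_+$ and red edges labelled by $Q_-$. A blue--red path with
label $\omega$ equals the red--blue path with label $\rho(\omega)$ that has the same range
and source.
\end{definition}

This is well defined: the blue--red paths with range $u$ and source $v$ are labelled by
$Q_+\Sigma\sqcup\Sigma Q_-$, and the red--blue ones by $\Sigma Q_+\sqcup Q_-\Sigma$.

The components are $\{u\}<\{v\}$, which we abbreviate to $u$ and $v$. On $X(u,u)$ and on
$X(v,v)$, the map $\sigma^{(m_1,m_2)}$ deletes the first $m_1+m_2$ labels of the staircase,
by \eqref{eq:staircase}. Since $|\Sigma|\ge2$, we obtain
\begin{equation}\label{eq:perR}
\Per(u)=\Per(v)=\Z(1,-1).
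\end{equation}
So for every $R$, the set $\Prim C^*(\Lambda_R)$ consists of two circles, each parametrised
by $t=z_1\overline{z_2}$.

Let $\sh$ be the shift $(\sh\xi)_i=\xi_{i+1}$, which commutes with $R$. Call a configuration
\emph{aligned} if its state is either in $Q_+$ and at an even position, or in $Q_-$ and at
an odd position. For aligned $\xi$, the word $R\xi$ is obtained by applying $\rho$ to every
block $\xi_{2j}\xi_{2j+1}$. Both $\sh$ and $R$ interchange the aligned and the non-aligned
configurations. In particular, every finite orbit of $R$ has even length. Let
$p(\xi)\in\{1,2,\dots,\infty\}$ be half the length of the orbit of $\xi$.

For aligned $\xi$, let $x(\xi)$ be the infinite path whose staircase has labels
$\xi_0\xi_1\xi_2\cdots$. Its range is $u$ if the state of $\xi$ is at a nonnegative position,
and $v$ otherwise. Every route from $u$ to $v$ has the form $x(\xi)$.

\begin{lemma}\label{lem:shiftR}
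For aligned $\xi$ and $(m_1,m_2)\in\N^2$, we have
$\sigma^{(m_1,m_2)}x(\xi)=x(\sh^{m_1+m_2}R^{m_2-m_1}\xi)$.
\end{lemma}

\begin{proof}
We have $\sigma^{(1,1)}x(\xi)=x(\sh^2\xi)$, and \eqref{eq:staircase} gives
$\sigma^{(0,1)}x(\xi)=x(\sh R\xi)$. The word $\eta=(\sh R)^{-1}\xi$ is aligned, so
\[
\sigma^{(1,0)}x(\xi)=\sigma^{(1,0)}\sigma^{(0,1)}x(\eta)=x(\sh^2\eta)=x(\sh R^{-1}\xi).
\]
The general formula follows by iteration.
\end{proof}

Write $\T_p$ for the group of $p$th roots of unity, and put $\T_\infty=\T$.

\begin{theorem}\label{thm:machine}
Let $R$ be a reversible Turing machine, and let $K_R\subseteq\T$ be the closure of
$\bigcup_\xi\T_{p(\xi)}$, where $\xi$ ranges over all configurations. In $\Lambda_R$ we have
\[
\Delta(u,v)=\{z\in\T^2:z_1\overline{z_2}\in K_R\}.
\]
The ideal lattice of $C^*(\Lambda_R)$ is therefore isomorphic to the lattice of pairs $(U,V)$
of open subsets of $\T$ with $K_RU\subseteq V$. The set $K_R$ is finite if $R$ has finite
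order, and is all of $\T$ otherwise.
\end{theorem}

\begin{proof}
The machine has finite order if and only if the numbers $p(\xi)$ are bounded. This gives
the last assertion. The description of the lattice follows from the formula for
$\Delta(u,v)$, from \eqref{eq:perR} and from Corollary~\ref{cor:lattice}.

We first prove the inclusion $\subseteq$. It is trivial if $K_R=\T$, so suppose that $R$ has
finite order. Then the pairs $(p(\xi),-p(\xi))$ form a finite set $F$. If $\xi$ is aligned
and $p=p(\xi)$, then $R^{-p}\xi=R^p\xi$, so $x(\xi)$ is $(p,-p)$-periodic by
Lemma~\ref{lem:shiftR}. Thus $F$ is unavoidable for $(u,v)$, and the inclusion follows.

For the reverse inclusion, fix a configuration $\xi$ and an unavoidable set $F$. Let $F_0$
consist of those $(j,-j)\in F$ for which $R^{2j}\xi\ne\xi$. Translating $\xi$ changes
neither $p(\xi)$ nor $F_0$. So we may assume that $\xi$ is aligned and that its state is at a
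nonnegative position. We may also assume that, for each $(j,-j)\in F_0$, the words $R^j\xi$
and $R^{-j}\xi$ differ at some position to the right of $|j|$. By Lemma~\ref{lem:shiftR},
$x(\xi)$ is then a route from $u$ to $v$ with no period in $F_0$. This is an open condition,
so $x(\xi)$ has an initial segment $\lambda$ with source $v$ such that no element of
$Z(\lambda)$ has a period in $F_0$.

Choose $y\in X(v,v)$ whose sequence of labels is not eventually periodic. Every period of
$y$ lies in $\Z(1,-1)$, so the same is true of $\lambda y$. Since $F$ is unavoidable, the
route $\lambda y$ has a period in $F$. That period must be of the form $(j,-j)$ with
$R^{2j}\xi=\xi$. Then $t^j=1$ for every $t\in\T_{p(\xi)}$. So every $z$ with
$z_1\overline{z_2}\in\T_{p(\xi)}$ lies in $\bigcup_{h\in F}h^\perp$. As $F$ and $\xi$ were
arbitrary and $\Delta(u,v)$ is closed, the inclusion $\supseteq$ follows.
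\end{proof}

\begin{corollary}\label{cor:machine}
No algorithm decides, given $R$, whether the ideal lattice of $C^*(\Lambda_R)$ is isomorphic
to that of the $C^*$-algebra of the dumbbell graph.
\end{corollary}

\begin{proof}
The dumbbell graph has two components, each with periodicity group $\Z$. A route from one
to the other never returns to its first vertex, so it has no nonzero period. Hence the
transfer set between the two components is $\T$. By Corollary~\ref{cor:lattice}, the ideal
lattice consists of the pairs $(U,V)$ of open subsets of $\T$ with $\T U\subseteq V$. If $R$
has infinite order, this is the lattice in Theorem~\ref{thm:machine}.

In this lattice some primitive ideal is contained in infinitely many others. If $R$ has
finite order, then Corollary~\ref{cor:lattice}(1) and Theorem~\ref{thm:machine} show that no
primitive ideal of $C^*(\Lambda_R)$ has this property. The primitive ideals of a separable
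$C^*$-algebra are the prime elements of its ideal lattice, so the two lattices are then not
isomorphic. Now apply Theorem~\ref{thm:KO}.
\end{proof}

\section{Graphs with one vertex}\label{sec:onevertex}

Let $A$ be a finite set with $n\ge2$ elements, and let $\theta$ be a permutation of
$A\times A$. The $2$-graph $\Lambda_\theta$ has one vertex, blue loops labelled by $A$, and
red loops labelled by $A$. The blue--red path labelled $(a,b)$ equals the red--blue path
labelled $\theta(a,b)$. There is a single component, and we write $\Per(\Lambda_\theta)$ for
its periodicity group.

Let $\theta_\ev$ be the homeomorphism of $A^\Z$ that applies $\theta$ to every pair of sites
$(2j,2j+1)$. Let $\theta_\od=\sh^{-1}\theta_\ev\sh$ be the one that applies $\theta$ to every
pair $(2j+1,2j+2)$. We use the same notation for other alphabets and permutations. Put
\[
W_\theta=\theta_\od\,\theta_\ev.
\]
The following is a dynamical form of the periodicity criterion in \cite{DY}.

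\begin{lemma}\label{lem:onevertex}
We have $\Per(\Lambda_\theta)=\{(p,-p):p\in\Z\text{ and }W_\theta^p=\id\}$.
\end{lemma}

\begin{proof}
Every infinite path has exactly $n^{m_1+m_2}$ preimages under $\sigma^{(m_1,m_2)}$. Hence
$\Per(\Lambda_\theta)\subseteq\Z(1,-1)$.

For $\xi\in A^\Z$, let $x(\xi)$ be the path whose staircase has labels $\xi_0\xi_1\cdots$.
Every infinite path has this form. The bijection $L=\sh\,\theta_\ev$ commutes with $\sh^2$,
and $L^2=\sh^2W_\theta$. By \eqref{eq:staircase}, $\sigma^{(0,1)}x(\xi)=x(L\xi)$, and clearly
$\sigma^{(1,1)}x(\xi)=x(\sh^2\xi)$. As in Lemma~\ref{lem:shiftR}, it follows that
$\sigma^{(1,0)}x(\xi)=x(\sh^2L^{-1}\xi)$.

So for $p\ge1$, we have $(p,-p)\in\Per(\Lambda_\theta)$ if and only if $\sh^{2p}L^{-p}\xi$ and
$L^p\xi$ agree at all nonnegative sites, for every $\xi$. Both maps commute with $\sh^2$, so
this is equivalent to $\sh^{2p}L^{-p}=L^p$, that is, to $W_\theta^p=\id$.
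\end{proof}

We now show that the maps $W_\theta$ are as complicated as arbitrary reversible cellular
automata. The first step of the proof is the construction from \cite{ANW}.

\begin{proposition}\label{prp:blocks}
There is an algorithm that converts a reversible cellular automaton $\varphi$ into a finite
set $A$ with $|A|\ge2$ and a permutation $\theta$ of $A\times A$, such that $W_\theta$ has
finite order if and only if $\varphi$ does.
\end{proposition}

\begin{proof}
Let $B$ be the alphabet of $\varphi$. Compute $\ell\ge1$ such that the letters of
$\varphi(a)$ and $\varphi^{-1}(a)$ at any site $i$ depend only on the letters of $a$ in
$[i-\ell,i+\ell]$.

\emph{Step 1: two layers.} We work on $(B\times B)^\Z=B^\Z\times B^\Z$, and put
$\Phi=\varphi\times\id$. For $I\subseteq\Z$, let $\kappa_I$ exchange the two coordinates at
the sites in $I$. The map $\Phi^{-1}\kappa_I\Phi$ changes letters only in $I+[-\ell,\ell]$,
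and the new letters depend only on the old letters in $I+[-3\ell,3\ell]$.

Divide $\Z$ into the blocks $J_m=[6\ell m,6\ell(m+1))$, and regard a configuration as an
element of $A_0^\Z$, where $A_0=(B\times B)^{6\ell}$. Put $I_m=J_m+3\ell$. Then
$I_m+[-3\ell,3\ell]=J_m\cup J_{m+1}$. So the bijection $\Phi^{-1}\kappa_{I_m}\Phi$ applies a
permutation $\alpha$ of $A_0\times A_0$ to the blocks $m$ and $m+1$, and leaves all other
blocks alone. The permutation $\alpha$ is computable, and it does not depend on $m$ because
$\Phi$ commutes with the shift.

Let $I_\ev$ be the union of the $I_m$ with $m$ even, and let $I_\od$ be its complement.
Taking pointwise limits of finite products gives
\[
\alpha_\ev=\Phi^{-1}\kappa_{I_\ev}\Phi\qquad\text{and}\qquad
\alpha_\od=\Phi^{-1}\kappa_{I_\od}\Phi.
\]
Let $\beta$ be $\alpha$ followed by the exchange of coordinates at all sites of both blocks.
Then $\beta_\od=\kappa_\Z\alpha_\od$, and so
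\[
\beta_\od\,\alpha_\ev=\kappa_\Z\Phi^{-1}\kappa_\Z\Phi
=(\id\times\varphi^{-1})(\varphi\times\id)=\varphi\times\varphi^{-1}.
\]

\emph{Step 2: a single permutation.} Let $A=A_0\times A_0$. For letters $(a_0,b_0)$ and
$(a_1,b_1)$ of $A$, put $(a_0',a_1')=\alpha(a_0,a_1)$ and $(b_0',b_1')=\beta(b_0,b_1)$, and
define
\[
\theta\big((a_0,b_0),(a_1,b_1)\big)=\big((b_0',a_0'),(b_1',a_1')\big).
\]
On $A^\Z=A_0^\Z\times A_0^\Z$ we then have $\theta_\ev(a,b)=(\beta_\ev b,\alpha_\ev a)$, and
similarly for $\theta_\od$. Therefore
\[
W_\theta=(\beta_\od\,\alpha_\ev)\times(\alpha_\od\,\beta_\ev).
\]
The second factor is conjugate to $\alpha_\ev\beta_\od$ by the shift of $A_0^\Z$, and
$\alpha_\ev\beta_\od$ is conjugate to the first factor. So $W_\theta$ has the same order as
$\varphi\times\varphi^{-1}$, which is the order of $\varphi$.
\end{proof}

\begin{theorem}\label{thm:main}
For a permutation $\theta$ of $A\times A$, where $|A|=n\ge2$, the following are equivalent:
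\begin{enumerate}
\item $W_\theta$ has infinite order;
\item $C^*(\Lambda_\theta)$ is simple;
\item $\Lambda_\theta$ satisfies the aperiodicity condition of \cite{KP};
\item $C^*(\Lambda_\theta)$ has finitely many ideals;
\item every ideal of $C^*(\Lambda_\theta)$ is gauge-invariant;
\item $C^*(\Lambda_\theta)$ has real rank zero;
\item $C^*(\Lambda_\theta)$ is isomorphic to $\Oo_n\otimes\Oo_n$;
\item $C^*(\Lambda_\theta)$ is stably isomorphic to $\Oo_n\otimes\Oo_n$.
\end{enumerate}
If they fail, then $\Prim C^*(\Lambda_\theta)$ is homeomorphic to $\T$. There is an algorithm
that converts a Turing machine $M$ into a permutation $\theta$ for which these conditions
hold if and only if $M$ does not halt on the empty tape. In particular, no algorithm decides
any of them.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:lattice}, $\Prim C^*(\Lambda_\theta)$ is homeomorphic to
$\T^2/\Per(\Lambda_\theta)^\perp$. By Lemma~\ref{lem:onevertex}, this is a point if $W_\theta$
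has infinite order, and a circle otherwise. So (1) and (2) are equivalent. A graph with one
vertex is cofinal, so (2) and (3) are equivalent by \cite{RS}.

Suppose that the primitive-ideal space is a circle. Then (4), (7) and (8) fail. The gauge
automorphism $\gamma_w$ satisfies $\pi_{x,z}\circ\gamma_w=\pi_{x,zw}$, so the gauge action is
transitive on the circle, and (5) fails. In an algebra of real rank zero every ideal is
generated by projections, so the primitive-ideal space has a basis of compact open sets.
Hence (6) fails too.

Now suppose that (2) and (3) hold. Then (4) and (5) are clear. The algebra
$C^*(\Lambda_\theta)$ is purely infinite, nuclear and satisfies the UCT \cite{KP,Sims}, so it
has real rank zero \cite{Rordam}. By Evans' calculation for $2$-graphs \cite{Evans}, both of
its $K$-groups are $\Z/(n-1)\Z$, and the class of the unit generates $K_0$. All of this
applies in particular to $\theta(a,b)=(b,a)$, for which the algebra is $\Oo_n\otimes\Oo_n$.
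The Kirchberg--Phillips theorem \cite{Rordam} now gives (7), and hence (8).

The algorithm is the composition of those in Theorem~\ref{thm:KO} and
Proposition~\ref{prp:blocks}.
\end{proof}

\begin{corollary}\label{cor:degree}
Fix $k\ge2$. Simplicity, isomorphism and stable isomorphism are undecidable for
$C^*$-algebras of finite $k$-graphs with one vertex. Computing the transfer sets of a finite
$k$-graph is Turing equivalent to the halting problem.
\end{corollary}

\begin{proof}
For $k=2$, the first assertion is contained in Theorem~\ref{thm:main}. For $k>2$, take the
cartesian product of $\Lambda_\theta$ with $k-2$ copies of the graph with one vertex and two
loops. Its $C^*$-algebra is $C^*(\Lambda_\theta)\otimes\Oo_2^{\otimes(k-2)}$ \cite{KP}. If
$C^*(\Lambda_\theta)$ is simple, then this algebra is isomorphic to $\Oo_2$, by Kirchberg's
absorption theorem \cite{Rordam}. Otherwise it is not simple. Since $\Oo_2$ is itself the
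algebra of a product of $k$ graphs with one vertex and two loops, the first assertion
follows.

By Corollary~\ref{cor:lattice}, $C^*(\Lambda)$ is simple if and only if there is just one
component $C$ and $\Delta(C,C)=\T^k$. So a procedure that returns the transfer sets solves
the halting problem. The converse is Theorem~\ref{thm:oracle}.
\end{proof}

\begin{remark}
We record two further consequences.
\begin{enumerate}
\item No computable function of $n$ bounds the least positive $p$ with
$(p,-p)\in\Per(\Lambda_\theta)$, as $\Lambda_\theta$ ranges over the periodic graphs with $n$
edges of each colour. Otherwise we could decide simplicity by applying
Lemma~\ref{lem:decidable} to finitely many periods.
\item Apply Theorem~\ref{thm:main} to a machine that searches for a contradiction in ZFC. If
ZFC is consistent, the result is a specific $2$-graph with one vertex whose $C^*$-algebra is
simple, although by G\"odel's second incompleteness theorem ZFC does not prove this.
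\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Two machines with the same edges}
Let $Q_+=\{q_+\}$ and $Q_-=\{q_-\}$. If $\tau$ is the identity, then the head moves in one
direction forever. So $K_R=\T$, and $C^*(\Lambda_R)$ has the ideal lattice of the dumbbell
graph. If $\tau$ exchanges $q_+$ and $q_-$ and leaves the letter alone, then the head
oscillates between two cells. So $K_R=\{1\}$, and the ideals correspond to the pairs
$U\subseteq V$ of open subsets of $\T$. These two graphs have the same edges, the same
components and the same periodicity groups.

\subsection{Prescribing the transfer sets}
Lemma~\ref{lem:transfer} and Corollary~\ref{cor:lattice} impose two conditions on transfer
sets. They are unions of subgroups, and they multiply compatibly along chains. For finite
sets, after adding one to the rank, there are no further restrictions.

\begin{proposition}\label{prp:realise}
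Let $\Cc$ be a finite partially ordered set. For $C\le D$ in $\Cc$, let $K(C,D)$ be a finite
nonempty union of finite subgroups of $\T^k$. Suppose that $K(C,D)K(D,E)\subseteq K(C,E)$
whenever $C\le D\le E$. Then there is a finite $(1+k)$-graph whose partially ordered set of
components is $\Cc$ and whose transfer sets are $\Delta(C,D)=\T\times K(C,D)$.
\end{proposition}

\begin{proof}
Define a directed graph $\Gamma$ with vertex set $\Cc$ as follows. For all $C\le D$ and every
subgroup $H$ of $\T^k$ contained in $K(C,D)$, introduce edges \emph{of type $H$} with range
$C$ and source $D$, indexed by $\widehat H\times\{0,1\}$. We call the second index the
\emph{bit} of the edge. Each $h\in\Z^k$ defines a character $z\mapsto z^h$ of $H$, so $\Z^k$
acts on $\Gamma$ by translating the first index and fixing the vertices. The stabiliser of an
edge of type $H$ is the annihilator $H^\perp\subseteq\Z^k$.

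Let $\Lambda$ be the crossed-product graph of \cite{FPS}. Its paths are the pairs $(\mu,m)$,
where $\mu$ is a path in $\Gamma$ and $m\in\N^k$. The degree of $(\mu,m)$ is $(|\mu|,m)$, and
\[
(\mu,m)(\nu,m')=(\mu\,(m\cdot\nu),\,m+m').
\]
The components of $\Lambda$ are the vertices, with the given order. Its infinite paths are
those of $\Gamma$, and $\sigma^{(j,m)}$ deletes $j$ edges and then applies $-m$. So $x$ is
$(0,h)$-periodic if and only if $h\in H_x^\perp$, where $H_x$ is the group generated by the
types of the edges of $x$. If $x$ has a period $(j,h)$ with $j\ne0$, then its sequence of bits
is eventually periodic. For $x\in X(C,D)$, the compatibility hypothesis gives
$H_x\subseteq K(C,D)$.

Suppose that $\zeta\in K(C,D)$, and let $H$ be the group that it generates. Consider a route
that begins with an edge of type $H$ with range $C$ and source $D$, and continues with loops
at $D$ whose bits are not eventually periodic. Each of its periods has the form $(0,h)$ with
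$\zeta^h=1$. Every unavoidable set contains one of these periods, so
$\T\times\{\zeta\}\subseteq\Delta(C,D)$.

Now suppose that $\zeta\notin K(C,D)$. For each subgroup $H\subseteq K(C,D)$, choose
$h_H\in H^\perp$ with $\zeta^{h_H}\ne1$. The elements $(0,h_H)$ form an unavoidable set,
because $H_x$ is one of these subgroups for every route $x$. Hence $\T\times\{\zeta\}$ is
disjoint from $\Delta(C,D)$.
\end{proof}

For instance, take $k=1$ and two components $C<D$. Put $K(C,C)=K(D,D)=\{1\}$ and
$K(C,D)=\T_2\cup\T_3$. We obtain a $2$-graph with two circles of primitive ideals, in which
each ideal on one circle is contained in exactly four ideals on the other. Its transfer set
is not a group.

We have not determined which systems of positive-dimensional sets can occur as transfer
sets. An answer would complete the classification of the ideal lattices of $C^*$-algebras of
finite higher-rank graphs.

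\end{document}
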